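# The Nielsen–Schreier theorem by elimination of unknowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Swan's Nielsen–Schreier theorem in homotopy type theory. One argument gives the general case from the axiom of choice, the finite index case constructively, and the index formula. A map out of a covering space of a bouquet of circles is a solution of a system of equations. Some of the equations form a recursive definition, which eliminates all unknowns but one. The remaining equations are the free generators. The method also removes the hypothesis of decidable equality from the constructive theorem.

## 1. Statement and earlier work

We work in homotopy type theory [UF]. For a set $A$, let $BF_A$ be the 1-truncation of the higher inductive type with a point $\mathsf{base}$ and a path $\mathsf{loop}(a):\mathsf{base}=\mathsf{base}$ for each $a:A$. This connected 1-type is the classifying type of the free group on $A$.

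A *covering* is a family $X:BF_A\to\mathsf{Set}$. Write
$$V:=X(\mathsf{base}),\qquad T:=\sum_{z:BF_A}X(z).$$
The covering is *connected* if the 1-type $T$ is connected. It has *finite index $m$* if $V$ is merely equivalent to $\{1,\dots,m\}$. Pointed connected coverings represent subgroups of the free group, and $T$ is the classifying type of the subgroup.

**Theorem 1** (Swan [Sw, Theorems 5.4 and 5.5]). *Let $A$ be a set and $X$ a connected covering of $BF_A$. Assume either*

- *(a) the axiom of choice, or*
- *(b) that $X$ has finite index $m$ and $A$ has decidable equality.*

*Then there merely exist a set $S$ and an equivalence $T\simeq BF_S$. In case (b), if $A$ has $n$ elements, then $S$ can be taken to have $m(n-1)+1$ elements.*

### Earlier proofs

The classical theorem is due to Nielsen [Ni] and Schreier [Sc], and the covering space proof to Baer and Levi [BL]. A recent preprint of Niemiro [Nm] shows that over ZF the theorem is equivalent to the axiom of choice. The simplest proofs I know are these three.

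- **Swan** [Sw] realises $T$ as the truncated coequalizer of a graph. He builds a subgraph with contractible realisation, by induction in case (b) and by Zorn's lemma in case (a), and then collapses it.
- **Wärn's proof in mathlib** [Wä] is a streamlined groupoid proof. It shows that the action groupoid is free and that a geodesic subgraph has a unique path from its root to each vertex. It then shows that the loops defined by these paths freely generate the vertex group.
- **Steinberg** [St], simplifying Ribes–Steinberg [RS], takes a Schreier transversal of reduced words. He verifies freeness of the Schreier generators using induced actions.

The last two are written in classical foundations.

### What is new

The first contribution is a simpler proof of Theorem 1. One recursion, Lemma 4, replaces both the verification that a subgraph is a tree and the argument that a tree yields a free basis. It needs no realisations of graphs, free groupoids, reduced words, transversals or Zorn's lemma. Section 5 gives a detailed comparison and credits the ingredients.

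The second contribution is a strengthening, of which I know no earlier proof.

**Theorem 2.** *Let $A$ be any set and $X$ a connected covering of $BF_A$ of finite index $m$. Without choice or excluded middle, there merely exist a set $S$ and an equivalence $T\simeq BF_S$. For $m\ge2$, one can take $S$ to be a wedge of $m$ copies of $A$, that is, their disjoint union with one point from each copy identified.*

## 2. Standard facts used

Paths are composed from left to right, and $\gamma_*$ denotes transport along $\gamma$.

The only thing we use about $BF_A$ is its induction principle, in the usual form of a universal property. For every family $P$ of 1-types over $BF_A$, the map
$$\Big(\prod_z P(z)\Big)\to\sum_{u:P(\mathsf{base})}\ \prod_{a:A}\big(\mathsf{loop}(a)_*u=u\big),\qquad s\mapsto\big(s(\mathsf{base}),\ \mathsf{apd}_s\circ\mathsf{loop}\big)\tag{1}$$
is an equivalence. Induction gives a section with prescribed data, and induction on the family $s(z)=s'(z)$ shows that sections with equal data are equal; compare [UF, §§6.2, 7.3]. The non-dependent form says that for a set $S$ and a 1-type $Y$, the map
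$$(BF_S\to Y)\to\sum_{y:Y}\big(S\to(y=y)\big),\qquad k\mapsto\big(k(\mathsf{base}),\ \mathsf{ap}_k\circ\mathsf{loop}\big)\tag{2}$$
is an equivalence.

The axiom of choice says that a product of merely inhabited sets, indexed by a set, is merely inhabited. It implies excluded middle [UF, §10.1]. Choice over a finite set holds constructively. So does the existence of a least element in a merely inhabited decidable subset of $\mathbb N$.

The conclusions of both theorems are propositions. In proving them we may therefore fix any object that merely exists.

## 3. Proof of Theorem 1

Each $a:A$ acts on $V$ by the permutation $v\mapsto va:=\mathsf{loop}(a)_*v$. For a 1-type $Y$, in any universe, put
$$\mathsf{Sol}(Y):=\sum_{f:V\to Y}\ \prod_{(v,a):V\times A}\big(f(v)=f(va)\big).$$
This is the type of solutions of a system with one unknown $f(v)$ for each $v$ and one equation for each pair $(v,a)$.

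### Maps out of $T$ are solutions

Let $\varepsilon(v,a):(\mathsf{base},v)=(\mathsf{base},va)$ be the lift of $\mathsf{loop}(a)$ to $T$ that starts at $v$.

**Lemma 3.** *The map $\mathsf{res}:(T\to Y)\to\mathsf{Sol}(Y)$ given by $g\mapsto\big(g(\mathsf{base},-),\ \mathsf{ap}_g\circ\varepsilon\big)$ is an equivalence.*

*Proof.* Curry $g$ to a section $\hat g$ of $P(z):=(X(z)\to Y)$, and apply (1). For $\gamma:z=z'$, $f:P(z)$ and $f':P(z')$, there is an equivalence
$$(\gamma_*f=f')\ \simeq\ \prod_{x:X(z)}\big(f(x)=f'(\gamma_*x)\big)$$
which sends $\mathsf{apd}_{\hat g}(\gamma)$ to the family of values of $\mathsf{ap}_g$ on the lifts of $\gamma$. Indeed, by path induction we may take $\gamma=\mathsf{refl}$, and then this is function extensionality. Apply it to each $\gamma=\mathsf{loop}(a)$. ∎

### Elimination

**Lemma 4.** *Let $r:V$ be such that $v=r$ is decidable for every $v$, and put $W:=\{w:V\mid w\ne r\}$. Let $p:W\to V$ and $d:V\to\mathbb N$ satisfy $d(pw)<d(w)$ for all $w:W$. Then*
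$$Y\ \to\ \mathsf{Rec}(Y):=\sum_{f:V\to Y}\ \prod_{w:W}\big(f(w)=f(pw)\big),\qquad y\mapsto(\lambda v.\,y,\ \lambda w.\,\mathsf{refl})$$
*is an equivalence.*

*Proof.* The map $(f,t)\mapsto f(r)$ is a left inverse. We show that it is also a right inverse.

By the description of paths in $\Sigma$- and $\Pi$-types, a path $(f,t)=(f',t')$ consists of a homotopy $h:\prod_v f(v)=f'(v)$ together with paths
$$h(w)\cdot t'(w)=t(w)\cdot h(pw)\qquad(w:W).$$
For $(f',t')=(\lambda v.\,f(r),\ \lambda w.\,\mathsf{refl})$, the requirement is
$$h(w)=t(w)\cdot h(pw).$$
Together with $h(r)=\mathsf{refl}$, this is a definition of $h(v)$ by strong recursion on $d(v)$. ∎

### Choosing the equations to eliminate with

A *letter* is a symbol $a$ or $a^{-1}$ with $a:A$, and a *word* is any finite list of letters. Words act on $V$ on the right, with $a^{-1}$ acting as the inverse permutation.

**Lemma 5.** *Let $X$ be connected. Assume the axiom of choice, or that $V$ is finite. Then there merely exist $r:V$, a function $d:V\to\mathbb N$, and a family of letters $(x_w)_{w\ne r}$ such that $d(wx_w)<d(w)$.*

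*Proof.* Since $T$ is merely inhabited and $BF_A$ is connected, $V$ is merely inhabited. Fix $r:V$.

Let $R(v)$ be the proposition that some word sends $v$ to $r$. Prefixing a letter shows $R(v)\leftrightarrow R(va)$, so $R(v)=R(va)$ by univalence. By Lemma 3, $R$ extends to a map $T\to\mathsf{Prop}$. Since $T$ is connected and $R(r)$ holds, $R(v)$ holds for every $v$.

Under the axiom of choice, call every letter *admissible*. If instead $V$ is finite, choose for each $v$ a word sending it to $r$, and call the letters of these finitely many words admissible. In either case, the proposition

> some word of $k$ admissible letters sends $v$ to $r$

is decidable: by excluded middle in the first case, and by finitely many equality tests in $V$ in the second. Let $d(v)$ be the least $k$ for which it holds.

If $w\ne r$, a shortest such word for $w$ is nonempty, and its first letter $x$ satisfies $d(wx)<d(w)$. Choose such a letter $x_w$ for each $w\neq r$, by the axiom of choice or by finite choice. ∎

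### Conclusion

Take $r,d,x_w$ from Lemma 5, and put $pw:=wx_w$. Equality in $V$ is decidable in both cases (a) and (b), so Lemma 4 applies.

**Sorting the equations.** Define $e:W\to V\times A$ by
$$e(w):=\begin{cases}(w,a)&\text{if }x_w=a,\\ (pw,a)&\text{if }x_w=a^{-1}.\end{cases}$$
The equation indexed by $e(w)$ is $f(w)=f(pw)$, possibly with its sides exchanged. The map $e$ is injective, since $w$ is recovered from $e(w)=(v,a)$ as whichever of $v$ and $va$ has the larger value of $d$.

The image of $e$ is decidable. In case (a) this is excluded middle. In case (b) it holds because $W$ is finite and $V\times A$ has decidable equality. Let $S$ be the complement of the image, so that
$$V\times A\ \simeq\ W+S.\tag{3}$$

Sort the equations according to (3), inverting paths where the sides are exchanged. For every 1-type $Y$ we obtain
$$
\begin{aligned}
(T\to Y)\ &\simeq\ \mathsf{Sol}(Y)&&\text{by Lemma 3}\\
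&\simeq\ \sum_{(f,t):\mathsf{Rec}(Y)}\ \prod_{(v,a):S}\big(f(v)=f(va)\big)&&\text{by sorting}\\
&\simeq\ \sum_{y:Y}\big(S\to(y=y)\big)&&\text{by Lemma 4}\\
&\simeq\ (BF_S\to Y)&&\text{by (2).}
\end{aligned}
$$

**The Yoneda argument.** We check that this chain is induced by a map $T\to BF_S$. By Lemma 3 there is $c:T\to BF_S$ with $\mathsf{res}(c)=(\lambda v.\,\mathsf{base},\ q)$, where $q$ is $\mathsf{refl}$ on the image of $e$ and $\mathsf{loop}$ on $S$. For $k:BF_S\to Y$, functoriality of $\mathsf{ap}$ gives
$$\mathsf{res}(k\circ c)=\big(\lambda v.\,k(\mathsf{base}),\ \mathsf{ap}_k\circ q\big).$$
Since $\mathsf{ap}_k$ and inversion preserve $\mathsf{refl}$, sorting turns this into
$$\big((\lambda v.\,k(\mathsf{base}),\ \lambda w.\,\mathsf{refl}),\ \mathsf{ap}_k\circ\mathsf{loop}\big).$$
This is also the image of $k$ under the last two equivalences, read upwards. So the whole chain, read upwards, is $k\mapsto k\circ c$.

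Thus precomposition with $c$ is an equivalence for every 1-type $Y$. Taking $Y=T$ gives $k$ with $k\circ c=\mathsf{id}$. Then $(c\circ k)\circ c=\mathsf{id}\circ c$, and taking $Y=BF_S$ gives $c\circ k=\mathsf{id}$. Hence $c$ is an equivalence $T\simeq BF_S$.

**The index formula.** If $|V|=m$ and $|A|=n$, then $S$ is a decidable subset of a finite set, so it is finite. By (3),
$$|S|=mn-(m-1)=m(n-1)+1.$$
This proves Theorem 1. ∎

The map $c$ sends every point $(\mathsf{base},v)$ to $\mathsf{base}$. For any pointing of the covering it is therefore a pointed equivalence, that is, an isomorphism of groups.

## 4. Proof of Theorem 2

Decidable equality of $A$ was used only to split off the complement $S$ in (3). We now use a quotient instead.

We have $m\ge1$, since $V$ is merely inhabited. If $m=1$, every fibre of $X$ is contractible and $T\simeq BF_A$. So let $m\ge2$.

Every permutation of $V$ has order dividing $m!$. In the words first chosen in the proof of Lemma 5, we may therefore replace each letter $a^{-1}$ by $m!-1$ copies of $a$. Every $x_w$ is then an element $a_w:A$, and Lemma 4 applies with $pw:=wa_w$.

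Since $W$ is merely inhabited, so is $A$. Fix any $a_r:A$. Let $S$ be the set quotient of $V\times A$ that identifies $(w,a_w)$ with $(r,a_r)$ for every $w:W$. This is a wedge of $m$ copies of $A$.

**Elimination.** For a 1-type $Y$, we have equivalences
$$
\begin{aligned}
\mathsf{Sol}(Y)\ &\simeq\ \sum_{(f,t):\mathsf{Rec}(Y)}\ \ \sum_{q:\prod_{(v,a)}f(v)=f(va)}\ \ \prod_{w:W}\big(q(w,a_w)=t(w)\big)\\
&\simeq\ \sum_{y:Y}\ \ \sum_{q:V\times A\to(y=y)}\ \ \prod_{w:W}\big(q(w,a_w)=\mathsf{refl}\big).
\end{aligned}
$$
The first adjoins $t$ together with its identification with $\lambda w.\,q(w,a_w)$, which is a contractible type of data. The second is Lemma 4. Read upwards, the composite sends $(y,q,-)$ to $(\lambda v.\,y,\ q)$.

**Change of variables.** Let $G$ be the group $(y=y)$. For $\ell:V\times A\to G$, define $q_\ell:V\times A\to G$ by
$$q_\ell(r,a):=\ell(r,a),\qquad q_\ell(w,a):=\ell(w,a)\cdot\ell(r,a_r)^{-1}\quad(w:W).$$
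The map $\ell\mapsto q_\ell$ is a bijection. Its inverse is given by $\ell(r,a)=q(r,a)$ and $\ell(w,a)=q(w,a)\cdot q(r,a_r)$.

The conditions $q_\ell(w,a_w)=\mathsf{refl}$ say that $\ell(w,a_w)=\ell(r,a_r)$ for all $w$. Since $G$ is a set, the functions $\ell$ satisfying them are exactly the functions on $S$. We obtain an equivalence
$$j_Y:\ \sum_{y:Y}\big(S\to(y=y)\big)\ \to\ \mathsf{Sol}(Y),\qquad(y,\ell)\mapsto(\lambda v.\,y,\ q_\ell).$$

By Lemma 3, take $c:T\to BF_S$ with $\mathsf{res}(c)=j_{BF_S}(\mathsf{base},\mathsf{loop})$. For $k:BF_S\to Y$, the map $\mathsf{ap}_k$ preserves products and inverses, so
$$\mathsf{res}(k\circ c)=j_Y\big(k(\mathsf{base}),\ \mathsf{ap}_k\circ\mathsf{loop}\big).$$
Since $\mathsf{res}$, $j_Y$ and (2) are equivalences, so is $k\mapsto k\circ c$. As in Section 3, it follows that $c$ is an equivalence. ∎

## 5. Comparison and credit

**Ingredients.** Lemma 3 is the currying step in Rijke's proof of the flattening lemma [Ri, Lemma 2.2.5]. The use of shortest words in Lemma 5 is classical, and it is also how [Wä] avoids Zorn's lemma. Lemma 4 expresses the familiar principle that a recursive definition has a contractible type of solutions; compare [AGS].

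The pairs $e(w)$ are the edges of a spanning tree of the Schreier graph, so Theorem 1 produces the usual Schreier basis. The simplification lies in how little has to be proved about these edges: the inequality $d(pw)<d(w)$ suffices.

**Compared with Swan's proof.** The proof in [Sw] uses twelve lemmas, which are replaced as follows.

| Task | In [Sw] | Here |
|---|---|---|
| Describe $T$ | Flattening for coequalizers and truncations, and invariance of coequalizers (3.5, 3.6, 5.1–5.3) | Currying (Lemma 3) |
| Select edges | Crossing edges, extension of subgraphs, a finite induction, and Zorn's lemma with contractibility of unions of chains (4.4–4.7) | The first letter of a shortest word (Lemma 5) |
| Remove them | Iterated coequalizers, whiskers and collapse (3.3, 3.4, 4.8) | One recursion (Lemma 4) and the Yoneda argument |

Four of Swan's lemmas construct maps in both directions and check both composites by higher induction. He notes that the resulting higher paths are a difficulty in the formalisation. Here, beyond the universal property of $BF_A$, the only coherence condition to be solved is $h(w)=t(w)\cdot h(pw)$, and that equation is the definition of $h$.

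**Compared with the classical short proofs.** Both [Wä] and [St] first construct a coherent system of paths from the root: an arborescence with its unique path property, or a prefix-closed transversal. They then form generators from these paths, and prove separately that assignments on the generators extend and that the extensions are unique. To do so, [Wä] introduces free groupoids, and [St] introduces induced actions and a characterisation of free groups by their actions.

In Section 3 the generators are never formed, and existence and uniqueness come together from one chain of equivalences. The same chain gives the constructive case and the index formula.

The proofs in this paper have not been machine-checked. Swan's two negative results [Sw, §§6–7] are separate from Theorem 1 and are not reproved here.
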